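# A Robust Criterion for Yang–Baxter Integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Reshetikhin condition expresses conservation of the total energy current of a spin chain, and it was recently shown to imply the Yang–Baxter equation. That criterion requires exact conservation, which no measurement can certify. Here we prove a quantitative version. If the energy current of a Hermitian nearest-neighbour chain is conserved up to an error $\varepsilon$, an explicit unitary $R$-matrix satisfies the Yang–Baxter equation up to $C\varepsilon^{1-C(|u|+|v|)}$ on a fixed interval of spectral parameters. The constants do not depend on the local dimension. In each fixed dimension the error is $O(\varepsilon)$, which is optimal, and every higher local charge is conserved up to $O(\varepsilon)$. The proof replaces induction on the order by a convexity inequality. We also show that, in the exact non-Hermitian problem, diagonalizability on a single ring of five or more sites suffices.

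---

The Yang–Baxter equation lies behind most exact solutions of interacting spin chains. Its lowest constraint on the Hamiltonian is the Reshetikhin condition [2], which says that the total energy current is conserved [4,6]. Hokkyo [5] proved that this one conservation law generates infinitely many. Sanatani, Shiraishi and Ishii [1] then proved that it produces an exact $R$-matrix whenever the Hamiltonian is diagonalizable on all sufficiently long rings. They proposed using it as an experimental test of integrability.

Such a test needs an error estimate, and the known proofs do not supply a useful one. They proceed order by order, using repeatedly that $[H,[H,Q]]=0$ forces $[H,Q]=0$. With errors, this step becomes $\|[H,Q]\|_2^2\le\|Q\|_2\,\|[H,[H,Q]]\|_2$, so each use costs a square root. Passing to a nearby integrable chain also loses accuracy, since the nearest one can be at distance of order $\sqrt\varepsilon$. These arguments leave open whether a slightly broken energy current can coexist with much more strongly broken higher conservation laws.

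Here we show that it cannot. For Hermitian chains, every constraint in the Yang–Baxter equation holds essentially as accurately as the first one. The identities used in the proof also weaken the hypothesis of the exact theorem of Ref. [1].

## The Yang–Baxter equation and the energy current

Consider $H=\sum_{j=1}^L h_j$ on a ring with local dimension $d$. A subscript $j$ places a local operator on the sites starting at $j$. After shifting and rescaling the energy, we assume that $h$ is traceless and has operator norm $\|h\|\le1$.

Let $\tau$ be the normalized trace and $\|x\|_2=\tau(x^\dagger x)^{1/2}$. The letters $c,C$ denote positive constants independent of $h$, $d$ and $L$. Their values may change from line to line.

We use braided $R$-matrices $R(u)=1+iuh+O(u^2)$, written $\check R(iu)$ in Ref. [1]. The *Yang–Baxter defect* is

$$
Y(u,v)=R_1(u)R_2(u+v)R_1(v)-R_2(v)R_1(u+v)R_2(u)=\sum_{k,l}F^{k,l}u^kv^l. \tag{1}
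$$

The total energy current is $J_E=i\sum_j[h_j,h_{j+1}]$. The Jacobi identity gives $[H,J_E]=i\sum_j[h_j+h_{j+1},[h_j,h_{j+1}]]$. We measure the violation of its conservation by

$$
\varepsilon(h)=L^{-1/2}\,\|[H,J_E]\|_2 , \tag{2}
$$

which is the same for every $L\ge5$. It vanishes exactly when the Reshetikhin condition holds, that is, when $[h_1+h_2,[h_1,h_2]]=X_2-X_1$ for a two-site operator $X$.

## Robust criterion for Yang–Baxter integrability

Lemma 5 below assigns an $R$-matrix to every density $h$ by an ordinary differential equation. It is holomorphic in a disc of universal radius, and it is unitary for real $u$ when $h$ is Hermitian. The following theorems concern this $R$-matrix.

**Theorem 1 (stability in all dimensions).** *Let $h$ be Hermitian, and suppose that $\varepsilon(h)\le\varepsilon$ with $0<\varepsilon\le1/2$. For real $|u|,|v|\le c$,*

$$
\|Y(u,v)\|_2\le C\,\varepsilon^{\,1-C(|u|+|v|)}, \tag{3}
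$$

*and the exponent is at least $1/2$ throughout this range. Moreover, for all $k,l$,*

$$
\|F^{k,l}\|_2\le\varepsilon\,\bigl(C\log(1/\varepsilon)\bigr)^{2(k+l)} . \tag{4}
$$

Letting $\varepsilon\to0$ recovers the exact Yang–Baxter equation for Hermitian chains. In a fixed dimension the small losses in (3) and (4) disappear.

**Theorem 2 (optimal rate).** *For every $d$ there is a constant $C_d$ such that, for all Hermitian $h$ and all complex $|u|,|v|\le c$,*

$$
\|Y(u,v)\|_2\le C_d\,\varepsilon(h). \tag{5}
$$

*Conversely, the defect of any formal series $1+iuh+O(u^2)$ satisfies $\|F^{1,1}\|_2+\|F^{2,1}\|_2\ge c\,\varepsilon(h)$.*

Thus the Yang–Baxter defect and the violation of current conservation are equivalent up to constants. Hermiticity cannot be replaced by diagonalizability in these estimates (Supplemental Material, Sec. III). For the exact statement, however, a single short ring is enough.

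**Theorem 3 (one ring suffices).** *Let $h$ be any complex density satisfying the Reshetikhin condition. If $H$ is diagonalizable for one value $L\ge5$, then $Y\equiv0$. After multiplication by a scalar function $1+O(u^2)$, the $R$-matrix extends to an entire solution of the Yang–Baxter equation.*

## Proving the estimate from a Hamiltonian-level bound

We first bound $Y$ by its derivative in one variable, the Sutherland defect $D(u)$. We then identify $\|D(u)\|_2$ with the norm per site of $Z(u)$, the change in the Hamiltonian produced by one row of $R$-matrices.

The key observation is that the same row changes the energy current by $-Z'(u)$, up to terms bounded by $D(u)$. Since the Hamiltonian and the current nearly commute, a trace identity gives $\langle Z,Z''\rangle\approx|Z'|^2$. This makes $\log(|Z|^2+\varepsilon^2)$ almost convex.

An almost convex function cannot rise steeply without continuing to rise. Ours starts at $2\log\varepsilon$ and is bounded above, so its slope is $O(\log(1/\varepsilon))$. This proves Theorem 1. Theorem 2 follows because logarithms cannot change the order of vanishing of an analytic function.

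## Detecting near-integrability

The number $\varepsilon(h)$ can be read off from short-time dynamics at infinite temperature:

$$
L^{-1}\tau\bigl(J_E(t)J_E\bigr)=L^{-1}\tau(J_E^2)-\tfrac12\varepsilon(h)^2t^2+O(t^4).
$$

It controls all the higher charges. Let $Q_2=H,\ Q_3=J_E,\ Q_4,\dots$ be the local operators obtained from the logarithmic derivative of the row $\cdots R_1R_2\cdots$ (see Methods).

**Corollary 4.** *Under the hypotheses of Theorem 1, for $L\ge2n+1$,*

$$
L^{-1/2}\|[H,Q_n]\|_2\le C_n\,\varepsilon\log^{2n}(1/\varepsilon),
$$

*with $C_n$ independent of $d$. The left side is also at most $C_{n,d}\,\varepsilon(h)$.*

Since $\|Q_n(t)-Q_n\|_2\le|t|\,\|[H,Q_n]\|_2$, each charge survives for times of order at least $1/\varepsilon$ in fixed dimension. No nearby integrable Hamiltonian has to be known.

Theorem 2 also applies to perturbative searches. Suppose a Hermitian deformation $h(\lambda)$ passes the Reshetikhin test up to $O(\lambda^m)$. Then it has an $R$-matrix satisfying the Yang–Baxter equation up to $O(\lambda^m)$, at every order in the spectral parameters.

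## Toward a quantitative notion of integrability

These results make $\varepsilon(h)$ a faithful measure of how far a Hermitian chain is from satisfying the difference-form Yang–Baxter equation. Three questions remain open here. We do not know whether $C_d$ can be chosen independently of $d$. The dimension-independent bounds are proved in the Hilbert–Schmidt norm only. Finally, the estimates cover a fixed neighbourhood of the regular point, not all spectral parameters.

## Methods

### Construction of the $R$-matrix

Put $a=ih$ and $g=R'R^{-1}$. Differentiating (1) gives $\partial_vY(u,0)=R_1DR_2$, where

$$
D=R_2a_1R_2^{-1}-R_1^{-1}a_2R_1+g_2-R_1^{-1}g_1R_1 . \tag{6}
$$

The equation $D=0$ is the Sutherland equation. Let $P_3$ be the normalized partial trace over site 3. We impose only $P_3D=0$, a variant of the reconstructions in Refs. [1,7,8].

**Lemma 5.** *There is a universal $u_0>0$ with the following property. For every complex traceless $a$ with $\|a\|<2$, the conditions $R(0)=1$, $\tau(g)=0$ and $P_3D=0$ determine $R(u)$ on $|u|<u_0$. It is holomorphic in $(a,u)$ and satisfies $R'(0)=a$, $D(0)=0$, $\|g\|\le C$ and $\|R-1\|\le1/10$. If $a^\dagger=-a$, it is unitary for real $u$.*

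*Proof.* For a two-site operator $x$, let $\nu x=P_3x_2$, regarded as an operator on sites 1 and 2. The equation $P_3D=0$ reads

$$
R^{-1}gR-\nu g=P_3(R_2a_1R_2^{-1})-R^{-1}(\nu a)R .
$$

On traceless operators, $\nu$ is a contraction with $\nu^2=0$, so $\|(1-\nu)^{-1}\|\le2$. If $\|R-1\|\le1/10$, then $\|\mathrm{Ad}\,R^{\pm1}-1\|\le2/9$. The equation therefore has a unique traceless solution $g=\Gamma(R,a)$. This function is bounded and holomorphic, and $\Gamma(1,a)=a$.

Now solve $R'=\Gamma(R,a)R$. For unitary $R$ and skew-Hermitian $a$, uniqueness makes $\Gamma$ skew-Hermitian, so unitarity is preserved. ∎

By Cauchy's estimates, any fixed number of derivatives of $R$, $g$ and $D$ are universally bounded on smaller discs. Also $R=1+O(|u|)$.

### Extensive operators

Let $\theta$ be the shift on the infinite chain, and write $\|\cdot\|_\infty=\|\cdot\|$. For $p\in\{2,\infty\}$, we write $x=O_p(s)$ if $x=\sum_{r\ge1}x^{(r)}$, where $x^{(r)}$ is traceless and supported in $[-r,r]$, and

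$$
\|x^{(r)}\|_p\le C_m\,s\,r^{-m}\quad\text{for every }m .
$$

We use the same notation for the formal sum $X=\sum_j\theta^jx$. As is usual for quasilocal charges [17], set

$$
\langle X,\tilde X\rangle=\sum_j\tau\bigl((\theta^jx)^\dagger\tilde x\bigr),\qquad |X|^2=\langle X,X\rangle .
$$

The commutator $[X,\tilde X]$ has density $\sum_j[\theta^jx,\tilde x]$. Counting overlapping supports gives

$$
|\langle O_2(s),O_2(t)\rangle|\le Cst,\qquad [O_\infty(s),O_p(t)]=O_p(st). \tag{7}
$$

For finitely supported densities, these operations are the Hilbert–Schmidt product per site and the commutator on a large ring. By absolute convergence, the form is positive semidefinite in general, and for skew-Hermitian operators

$$
\langle[X_1,X_2],X_3\rangle=\langle X_1,[X_2,X_3]\rangle . \tag{8}
$$

We identify $X$ with zero when $|X|=0$. This includes all telescopic sums.

If $x$ is traceless and supported on $n$ consecutive sites, then $\theta^nx$ is orthogonal to $x$. Hence

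$$
\|x\|_2\le n\,\|\theta x-x\|_2 . \tag{9}
$$

### Transport by a row of $R$-matrices

Define

$$
\mathcal T_jx=\lim_{m\to-\infty}x_m,\qquad x_m=\mathrm{Ad}(R_mR_{m+1}\cdots R_j)\,x .
$$

Suppose that $x$ is supported in $[-r,r]$. Then $x_m$ is supported on sites $\le r+1$. For $m\le-r-1$, the operator $x_{m+1}$ commutes with $R_{m-1}$, so

$$
x_{m-1}-x_m=(\mathrm{Ad}\,R_{m-1}-1)(x_m-x_{m+1}). \tag{10}
$$

The increments therefore decay geometrically in both norms. This has two consequences.

- For Hermitian $h$ and real $u$, the map $\mathcal T_j$ is a trace-preserving $*$-endomorphism, and it preserves the classes $O_p(s)$.
- For traceless $x$ supported in a fixed window, $\mathcal T_jx=O_p(\|x\|_p)$ also for complex $u$. By Cauchy's estimates the same holds for its first two $u$-derivatives.

Let $\beta=\lim_{j\to\infty}\mathcal T_j$. Thus $\beta x=\mathcal T_jx$ when $x$ is supported on sites $\le j$. The map $\beta$ commutes with $\theta$ and preserves commutators. For Hermitian $h$ and real $u$ it also preserves $\langle\cdot,\cdot\rangle$.

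Differentiating the finite products and using (10) gives, for $X$ with a fixed finitely supported density,

$$
(\beta X)'=[G,\beta X],\qquad G=\sum_jG_j=O_\infty(1),\qquad G_j=\mathcal T_{j-1}g_j . \tag{11}
$$

We define $iQ_n=G^{(n-2)}(0)$. Each increment in (10) costs one power of $u$, so $Q_n$ is $n$-local. From $D'(0)=g_2'(0)-g_1'(0)$ and $P_3D'(0)=0$ we get $g'(0)=0$. Hence $Q_2=H$ and $Q_3=J_E$.

### Proof outline of the main theorem

Write

$$
\mathsf H=\sum_ja_j,\qquad \mathsf J=\sum_j[a_j,a_{j+1}],\qquad \mathsf E=[\mathsf H,\mathsf J],\qquad Z=\beta\mathsf H-\mathsf H ,
$$

so that $|\mathsf E|=\varepsilon(h)$. Theorem 1 follows from three lemmas. In each, the spectral parameters are real and bounded by a universal constant.

**Lemma 6 (from Sutherland to Yang–Baxter).** *For every complex $h$,*

$$
\|Y(u,v)\|_2\le C\left|\int_0^v\Bigl(\|D(u+t)-D(t)\|_2+|u|\,\|D(t)\|_2\Bigr)dt\right| .
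$$

**Lemma 7 (trace identity).** *For Hermitian $h$ we have $|Z|=\|D\|_2$ and $\|D'\|_2\le|Z'|+C|Z|$. Moreover,*

$$
\bigl|\langle Z,Z''\rangle-|Z'|^2\bigr|\le C|Z|\bigl(|Z|+|Z'|\bigr)+C\,\varepsilon(h)\,\|\partial_1Y(0,u)\|_2 ,
$$

*where $\partial_1$ differentiates the first argument.*

**Lemma 8 (from Reshetikhin to Sutherland).** *Under the hypotheses of Theorem 1, $\|D(u)\|_2\le\varepsilon^{1-C|u|}$.*

---

# Supplemental Material

## I. Historical background and related works

The sufficiency of the Reshetikhin condition was raised as a question in Refs. [2,3] and recast in terms of conserved charges in Ref. [4]. Kennedy [7] and Zhang [8] recovered coefficients of the $R$-matrix by partial traces.

The closest results are those of Hokkyo [5] and of Ref. [1], both of which concern exact conservation. The division into a Sutherland step and a Yang–Baxter step comes from Ref. [1], and Lemma 6 is a quantitative form of the second step there. The proof of Theorem 3 reuses the computation of $[T(u),H]$ in Ref. [1] and Hokkyo's double-commutator argument. Logarithmic convexity is a classical tool for ill-posed problems [14]. The new ingredient is the identity of Lemma 7, which makes it applicable here.

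Approximate integrability has mostly been studied near particular models. Quasi-conserved charges were constructed in Refs. [9,10]. Perturbative $R$-matrices for deformations of the XXZ chain were constructed and checked in Ref. [11]. The Reshetikhin residual near the three-state exchange model was analysed in Ref. [12], and a distance to integrability was compared numerically with indicators of chaos in Ref. [13]. We know of no earlier general bound on the Yang–Baxter defect in terms of the Reshetikhin defect.

## II. Proofs

### A. Proof of Lemma 6

Fix $u$. In this subsection a prime denotes $\partial_v$, and a superscript $+$ denotes the shift by one site. Define

$$
M_{x,y}(v)=R_2(x+v)R_1(y+v),\qquad U=M_{u,0},\qquad \tilde U=R_1(u)^{-1}M_{0,u}R_2(u).
$$

With $\Delta=U-\tilde U$ we have $Y=R_1(u)\Delta$ and $\Delta(0)=0$. We show that $U$ and $\tilde U$ nearly solve the same differential equation.

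For a three-site family $U(v)$, put

$$
\mathcal S[U]=UU^+a_1-a_3UU^++U(U^+)'-U'U^+ .
$$

Let $W=R_1R_2$ and $S=R_1DR_2=Wa_1-a_2W+R_1R_2'-R_1'R_2$. Since $R_1$ commutes with $R_3$, we have $M_{x,y}M_{x,y}^+=W^+(x+v)W(y+v)$. It follows that

$$
\mathcal S[M_{x,y}]=W^+(x+v)S(y+v)+S^+(x+v)W(y+v).
$$

Since $[a_1,R_3]=[a_3,R_1]=0$, we also have $\mathcal S[\tilde U]=R_1(u)^{-1}\mathcal S[M_{0,u}]R_3(u)$. Comparing the two expressions term by term gives

$$
\|\mathcal S[U]-\mathcal S[\tilde U]\|_2\le C\omega(v),\qquad \omega(v)=\|D(u+v)-D(v)\|_2+|u|\,\|D(v)\|_2 .
$$

On the other hand, $\mathcal S[U]-\mathcal S[\tilde U]$ equals $U(\Delta^+)'-\Delta'U^+$ plus terms of norm at most $C\|\Delta\|_2$. With $\eta=|u|+|v|$ we have $\|U-1\|\le C\eta$. Therefore

$$
\|(\Delta')^+-\Delta'\|_2\le C\bigl(\omega+\|\Delta\|_2+\eta\|\Delta'\|_2\bigr).
$$

Because $g$ is traceless, $\tau(U'U^{-1})=\tau(\tilde U'\tilde U^{-1})=0$. Subtracting these relations gives $|\tau(\Delta')|\le C(\|\Delta\|_2+\eta\|\Delta'\|_2)$.

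Now apply (9) to the traceless part of $\Delta'$. For $\eta$ below a universal constant, we obtain $\|\Delta'\|_2\le C(\omega+\|\Delta\|_2)$. Grönwall's inequality completes the proof. ∎

### B. Proof of Lemma 7

Set $A_j=\beta a_j$, $\mathcal D_j=\mathcal T_jD_j$ and $Z_J=\beta\mathsf J-\mathsf J$.

*Step 1: the change of the Hamiltonian.* Applying $\mathcal T_j$ to the translate of (6) gives

$$
\mathcal D_j=A_j-a_{j+1}+G_{j+1}-G_j,\qquad\text{hence}\qquad Z=\sum_j\mathcal D_j . \tag{S.1}
$$

The operator $\mathcal D_j$ is supported on sites $\le j+2$. Its partial trace over site $j+2$ vanishes, because $P_3D=0$ and $\mathcal T_j$ does not touch that site. The $\mathcal D_j$ are thus mutually orthogonal, and $|Z|=\|D\|_2$.

The same argument shows that $\sum_j\mathcal T_jD_j'$ has norm $\|D'\|_2$. It differs from $Z'$ by $\sum_j(\partial_u\mathcal T_j)D_j=O_2(\|D\|_2)$. This proves the first two assertions.

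*Step 2: the change of the current.* Differentiate (6), using $(R^{-1}gR)'=R^{-1}g'R$, and apply $\mathcal T_j$:

$$
\mathcal T_jD_j'=[G_{j+1},A_j]+[G_j,a_{j+1}]+\mathcal T_jg'_{j+1}-\mathcal T_{j-1}g_j' . \tag{S.2}
$$

We have $[G_j,a_{j+2}]=0$ because the supports are disjoint. We also have $[A_j,G_{j+2}]=\mathcal T_{j+1}[a_j,g_{j+2}]=0$. Use (S.1) first for $A_{j+1}$ and then for $A_j$:

$$
\begin{aligned}
[A_j,A_{j+1}]&=[A_j,a_{j+2}]+[A_j,G_{j+1}]+[A_j,\mathcal D_{j+1}]\\
&=[a_{j+1},a_{j+2}]-[G_{j+1},a_{j+2}]-[G_{j+1},A_j]+[\mathcal D_j,a_{j+2}]+[A_j,\mathcal D_{j+1}].
\end{aligned}
$$

Summing over $j$ and comparing with (S.2), we find

$$
Z_J=-Z'+N,\qquad N=\sum_j\Bigl((\partial_u\mathcal T_j)D_j+[\mathcal D_j,a_{j+2}]+[A_j,\mathcal D_{j+1}]\Bigr). \tag{S.3}
$$

The density of $N$ is linear in $D$ and contains no derivative of $D$. The transport bounds and (7) therefore give

$$
N=O_2(|Z|),\qquad N'=O_2(|Z|+|Z'|),\qquad Z_J=O_2(|Z|+|Z'|). \tag{S.4}
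$$

*Step 3: the trace identity.* Since $\beta$ preserves commutators,

$$
\beta\mathsf E-\mathsf E=[\beta\mathsf H,Z_J]+[Z,\mathsf J]. \tag{S.5}
$$

By (11), $[G,\beta\mathsf H]=Z'$ and $[G,\mathsf J]=Z_J'-[G,Z_J]$. Take the inner product of (S.5) with $G$. Using (8) and $\langle G,\mathsf E\rangle=\langle\beta G,\beta\mathsf E\rangle$, we obtain

$$
\langle G-\beta G,\beta\mathsf E\rangle=\langle Z',Z_J\rangle-\langle Z_J',Z\rangle+\langle[G,Z_J],Z\rangle .
$$

Substituting (S.3) gives the exact identity

$$
\langle Z,Z''\rangle-|Z'|^2=\langle N',Z\rangle-\langle Z',N\rangle-\langle[G,Z_J],Z\rangle+\langle G-\beta G,\beta\mathsf E\rangle . \tag{S.6}
$$

By (7) and (S.4), the first three terms on the right are bounded by $C|Z|(|Z|+|Z'|)$. The last is bounded by $\varepsilon(h)\,|G-\beta G|$.

*Step 4: the source term.* From (1),

$$
\Xi:=\partial_1Y(0,u)\,(R_2R_1)^{-1}=a_1+g_2-\mathrm{Ad}(R_2)g_1-\mathrm{Ad}(R_2R_1)a_2 .
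$$

As $\mathrm{Ad}\,R_{j+1}$ commutes with $\mathcal T_{j-1}$, we have $\mathcal T_j\mathcal T_{j-1}\mathrm{Ad}\,R_{j+1}=\mathcal T_{j+1}\mathcal T_{j-1}$. Also $\mathcal T_{j-1}g_{j+1}=g_{j+1}$ and $\mathcal T_{j+1}G_j=\beta G_j$. With $b_j=\mathcal T_j\mathcal T_{j-1}a_j$, these relations give

$$
\mathcal T_j\mathcal T_{j-1}\Xi_j=b_j-b_{j+1}+G_{j+1}-\beta G_j .
$$

Summing over $j$ yields $|G-\beta G|\le C\|\Xi\|_2=C\|\partial_1Y(0,u)\|_2$. ∎

### C. Proof of Lemma 8

Replacing $h$ by $-h$ reverses $u$, so it suffices to treat $0\le u\le u_1$. The universal constant $u_1$ is decreased below as needed. Put

$$
p=|Z|,\qquad q=|Z'|,\qquad I(u)=\int_0^uq^2\,dt,\qquad \varphi=p^2+\varepsilon^2 .
$$

Since $Z(0)=0$, we have $p(t)\le\sqrt{uI(u)}$ for $t\le u$. Divide the bound of Lemma 6 by the first argument of $Y$ and let that argument tend to zero. This gives

$$
\|\partial_1Y(0,u)\|_2\le C\int_0^u\bigl(\|D'\|_2+\|D\|_2\bigr)dt\le C\sqrt I .
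$$

Since $\varphi''=2q^2+2\langle Z,Z''\rangle$, Lemma 7 now yields

$$
|\varphi''-4q^2|\le C\bigl(p^2+pq+\varepsilon\sqrt I\bigr). \tag{S.7}
$$

We first eliminate $I$. Integrate (S.7), using $\varphi'(0)=0$ and $\int_0^upq\,dt\le uI$:

$$
|\varphi'-4I|\le Cu\,(I+\varepsilon^2).
$$

For small $u_1$ this gives $3I\le\varphi'+\varepsilon^2\le2pq+\varepsilon^2$, and hence $\sqrt I\le p+q+\varepsilon$. Substituting into (S.7), we obtain

$$
\varphi''\ge4q^2-C\bigl(\varphi+q\sqrt\varphi\bigr).
$$

Let $\ell=\frac12\log\varphi$ and $s=q/\sqrt\varphi$. The Cauchy–Schwarz inequality gives $s\ge|\ell'|$. Therefore

$$
\begin{aligned}
\ell''=\frac{\varphi''}{2\varphi}-2\ell'^2&\ge2(s^2-\ell'^2)-Cs-C\\
&\ge2(s-|\ell'|)^2-C(s-|\ell'|)-C|\ell'|-C\\
&\ge-C_1\bigl(1+|\ell'|\bigr).
\end{aligned} \tag{S.8}
$$

Decrease $u_1$ so that $e^{-C_1u_1}\ge1/2$. Suppose that $\ell'(v)=b>1$ for some $v\le u_1/2$. By (S.8), the function $(1+\ell')e^{C_1u}$ is nondecreasing as long as $\ell'\ge0$. Hence $\ell'\ge(b-1)/2$ on all of $[v,u_1]$, and

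$$
\ell(u_1)-\ell(v)\ge(b-1)u_1/4 .
$$

But $\log\varepsilon\le\ell\le C$, because $D$ is bounded. It follows that $\ell'\le C\log(1/\varepsilon)$ on $[0,u_1/2]$. Integrating from $\ell(0)=\log\varepsilon$ gives $p(u)\le e^{\ell(u)}\le\varepsilon^{1-Cu}$. ∎

### D. Proof of Theorem 1

Lemmas 6 and 8 give (3). We decrease $c$ so that the exponent stays above $1/2$.

Put $\Lambda=\log(1/\varepsilon)$ and $\rho=c/\Lambda$, with $c$ small. By (3), $\|Y\|_2\le C\varepsilon$ for real $|u|,|v|\le\rho$. For complex arguments of this size, $\|Y\|_2\le C$.

We use the two-constants theorem [18]. If a holomorphic vector-valued function is bounded by $C$ on $|z|\le\rho$ and by $C\varepsilon$ on the real diameter, then it is bounded by $C\varepsilon^{1-C|z|/\rho}$ for $|z|\le\rho/2$. Indeed, in either half-disc the semicircle has harmonic measure $O(|z|/\rho)$.

Applying this in each variable in turn gives

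$$
\|Y(u,v)\|_2\le C\varepsilon\qquad\text{for complex }|u|,|v|\le c/\Lambda^2 . \tag{S.9}
$$

Cauchy's estimates now give (4); note that $F^{0,0}=0$. ∎

### E. Proof of Theorem 2

We use the curve selection lemma [15]. It states that every point in the closure of a semianalytic set is the endpoint $\gamma(0)$ of a real-analytic arc with $\gamma(\lambda)$ in the set for all small $\lambda>0$.

Fix $d$, and let $\mathcal K$ be the compact semialgebraic set of triples $(h,u,v)$ in the statement. The function $\varepsilon(h)^2$ is a polynomial, and $\|Y\|_2^2$ is real-analytic near $\mathcal K$. If (5) fails, the semianalytic set

$$
\bigl\{(h,u,v,t):\ (h,u,v)\in\mathcal K,\ \ \varepsilon(h)^2<t\,\|Y(u,v)\|_2^2\bigr\}
$$

has a limit point with $t=0$. Choose an analytic arc in this set that ends at that point.

Along the arc $Y\ne0$, so $\varepsilon(h(\lambda))>0$ by Theorem 1. This quantity tends to zero and is the norm of an analytic vector-valued function. It is therefore comparable to $\lambda^m$ for an integer $m\ge1$.

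Each $F^{k,l}(h(\lambda))$ is analytic in $\lambda$. By (4) it is $O(\lambda^m\log^{2(k+l)}(1/\lambda))$, so it vanishes to order at least $m$. The function $Y(h(\lambda);u,v)$ is jointly holomorphic in $(\lambda,u,v)$, and we have just shown that it is divisible by $\lambda^m$. Thus $\|Y\|_2/\varepsilon(h)$ stays bounded along the arc. This contradicts $t\to0$ and proves (5).

For the converse, define $D$ by (6) for an arbitrary formal series. With all derivatives taken at zero,

$$
F^{1,1}=D'=g_2'-g_1',\qquad F^{2,1}=\tfrac12D''+a_1D'+D'a_2,
$$

$$
D''=-[a_1+a_2,[a_1,a_2]]+g_2''-g_1''+[g_2',a_1]+[g_1',a_2]+[a_1,g_1'].
$$

By (9), the traceless part of $g'$ has norm at most $2\|F^{1,1}\|_2$. Summing the last equation over the chain removes $g''$ and gives $\varepsilon(h)\le C(\|F^{1,1}\|_2+\|F^{2,1}\|_2)$. ∎

### F. Proof of Theorem 3

Suppose that $D=u^mK+O(u^{m+1})$ with $K\ne0$. Then $m\ge1$ and $P_3K=0$. Put $\mathsf K=\sum_jK_j$. We show that, on the given ring, $\mathsf K$ lies in both the kernel and the image of $\mathrm{ad}\,H$.

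At each order in $u$, Eqs. (S.1), (S.3) and (S.5) are algebraic identities between finitely supported densities, modulo telescopic terms. They do not use Hermiticity. The first two give

$$
Z=u^m\mathsf K+O(u^{m+1}),\qquad Z_J=-mu^{m-1}\mathsf K+O(u^m).
$$

Since $\mathsf E=0$, the coefficient of $u^{m-1}$ in (S.5) gives $[\mathsf H,\mathsf K]=0$. This commutator has a four-site density, which must therefore be telescopic. Hence $[H,\mathsf K]=0$ on the ring as well.

Next add an auxiliary site $0$. Let $\Pi$ be the swap, and set $\mathcal L_j=R_{0j}\Pi_{0j}$ and $T=\mathrm{Tr}_0(\mathcal L_1\cdots\mathcal L_L)$. Equation (6) becomes

$$
[\mathcal L_j\mathcal L_{j+1},a_j]+\mathcal L_j\mathcal L_{j+1}'-\mathcal L_j'\mathcal L_{j+1}=(R_1DR_2)_{0,j,j+1}\,\Pi_{0j}\Pi_{0,j+1}.
$$

Insert this into the trace and sum around the ring. The derivative terms cancel. At leading order, the preceding swap turns $K_{0,j,j+1}$ into $K_{j-1,j,j+1}$. Therefore

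$$
[T(u),iH]=u^m\,\mathsf K\,T(0)+O(u^{m+1}).
$$

The operator $T(0)$ is a shift and commutes with $H$. Thus $\mathsf K$ is in the image of $\mathrm{ad}\,H$.

Since $\mathrm{ad}\,H$ is diagonalizable, its kernel and image meet only in zero, so $\mathsf K=0$ on the ring. For $L\ge5$, however, $P_3K=0$ makes the $K_j$ orthogonal, so $\|\mathsf K\|_2^2=L\|K\|_2^2\ne0$. This contradiction shows that $D\equiv0$. Lemma 6 then gives $Y\equiv0$.

Finally, Ref. [1] (Supplemental Material, "Analyticity") proves that a regular solution holomorphic near the origin extends to an entire one, after multiplication by a scalar function that preserves $R(0)$ and $R'(0)$. That argument does not use diagonalizability. ∎

### G. Proof of Corollary 4

By (11), $[G,\mathsf H]=Z'-[G,Z]$. By (S.1) and (7), its norm is at most $C(\|D\|_2+\|D'\|_2)$, also for complex $u$.

The argument leading to (S.9), applied to Lemma 8, gives $\|D\|_2\le C\varepsilon$ for $|u|\le c/\Lambda^2$. On half this disc, $\|D'\|_2\le C\Lambda^2\varepsilon$. Cauchy's estimate for the derivative of order $n-2$ then gives

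$$
|[Q_n,\mathsf H]|\le C_n\,\varepsilon\,\Lambda^{2n-2}.
$$

This commutator is $(n+1)$-local, so its norm per site is the same on every ring with $L\ge2n+1$. For fixed $d$, Eq. (5) gives $\|D\|_2\le C_d\,\varepsilon(h)$ on a fixed disc, and the second bound follows in the same way. ∎

## III. Remarks

### A. Integrable Hamiltonians can be much farther away than $\varepsilon$

Let $h_\lambda=h_0+\lambda k_0$, where

$$
h_0=\tfrac13(\sigma^x\otimes1-1\otimes\sigma^x),\qquad k_0=\tfrac13\,\sigma^z\otimes1 .
$$

The density $h_0$ is telescopic and commutes with its translates. Hence, for $h=h_0+\lambda k$,

$$
[H,J_E]=\lambda^2B(k)+O(\lambda^3),
$$

where $B$ is quadratic in $k$. Here $B(k_0)$ is a nonzero multiple of $\sum_j\sigma_j^x$.

Thus $\varepsilon(h_\lambda)$ is comparable to $\lambda^2$, while no density within $o(\lambda)$ of $h_\lambda$ satisfies the Reshetikhin condition. The distance to the integrable set is of order $\sqrt{\varepsilon(h_\lambda)}$. Theorem 2 therefore does not follow by perturbing the nearest exact solution.

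### B. The role of Hermiticity

The following example uses the classical fact that a nilpotent matrix function can commute with its derivative without having commuting values [16]. Take

$$
x=\mathrm{diag}(1,0,-1),\qquad n=(1,1,1)^{\mathsf T}(1,-2,1),\qquad y=n-x,
$$

and let $a=x\otimes1+1\otimes y$, up to a rescaling. Since $n^2=nxn=0$, the Reshetikhin condition $[n,[n,x]]=0$ holds.

The solution of Lemma 5 is $R=e^{ux}\otimes V(u)$, where $V(0)=1$ and

$$
V^{-1}V'+V^{-1}xV=e^{ux}ne^{-ux}.
$$

Its Sutherland defect is $V'V^{-1}-y$, acting on site 3. If this vanished identically, we would have $e^{-uy}ne^{uy}=e^{ux}ne^{-ux}$. That would force $[n,\mathrm{ad}_x^k\,n]=0$ for every $k$. However, $[n,\mathrm{ad}_x^3\,n]=-6(nx+xn)\ne0$.

Now approximate $n$ by traceless diagonalizable matrices. The resulting Hamiltonians are diagonalizable for every $L$, and $\varepsilon(h)\to0$, but $Y$ tends to a nonzero function. So Theorems 1 and 2 fail if "Hermitian" is replaced by "diagonalizable".
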